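\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[A converse to the Hochster--Roberts theorem]{A converse to the Hochster--Roberts theorem for complete intersections in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete intersection of characteristic $p$ is $F$-pure if and only if, after adjoining variables, it is an $\m$-adic limit of direct summands of regular rings. The direct summands can be taken to have mixed characteristic. As a consequence, in every dimension at least four there are isolated hypersurface singularities of mixed characteristic that are factorial, have simply connected punctured spectrum, and split from a module-finite regular extension. The proof uses Newton's method to move inseparable regular covers into mixed characteristic.
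\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Using the methods behind Andr\'e's proof of the direct summand conjecture \cite{Andre} (see also \cite{Bhatt}), Heitmann and Ma \cite{HM} extended to mixed characteristic a theorem that goes back to Hochster--Roberts \cite{HR}, Boutot \cite{Boutot} and Hochster--Huneke \cite{HH}.

\begin{theorem}[Heitmann--Ma]\label{thm:HM}
A direct summand of a regular ring of mixed characteristic is pseudo-rational.
\end{theorem}

It is much less clear which rings occur as direct summands of regular rings. The standard examples are rings of invariants of linearly reductive groups. In residue characteristic $p$ these are built from toric rings and tame finite quotients, so they form a very restricted class. The obvious candidate for a converse to the Hochster--Roberts theorem is false even for hypersurfaces: by \cite{SS} and \cite{NB}, some strongly $F$-regular hypersurface is not a direct summand of any regular ring.

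We show here that a converse does hold for complete intersections if one allows approximation. Call a local ring $T$ a \emph{finite direct summand} if there is a module-finite extension $T\to S$, with $S$ regular local, that splits as a map of $T$-modules. Say that a local ring $(R,\m)$ is a \emph{limit} of a class of local rings if for every $N$ the class contains a ring $(T,\n)$ with $T/\n^N\cong R/\m^N$. A ring of characteristic $p$ can be a limit of rings of mixed characteristic, since $p$ may lie in $\n^N$.

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:intro1}
Let $R$ be a complete local complete intersection of characteristic $p>0$, with perfect residue field and embedding codimension $c\geq 1$. The following are equivalent.
\begin{enumerate}
\item $R$ is $F$-pure.
\item $R[[z_1,\dots,z_c]]$ is a limit of finite direct summands of characteristic $p$.
\item $R[[z_1,\dots,z_c]]$ is a limit of finite direct summands of mixed characteristic.
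\item For some $r\geq 0$, the ring $R[[z_1,\dots,z_r]]$ is a limit of local rings that admit a pure local map to a regular local ring.
\end{enumerate}
\end{theorem}

The passage to mixed characteristic does not require complete intersections.

\begin{theorem}[=Corollary \ref{cor:limit}]\label{thm:intro2}
Every complete finite direct summand of characteristic $p$, of positive dimension and with perfect residue field, is a limit of finite direct summands of mixed characteristic.
\end{theorem}

These results show that Theorem \ref{thm:HM} applies to rings that are very far from quotient singularities. Recall that a toric singularity or a tame quotient singularity is regular if it is factorial and its regular locus is simply connected.

\begin{corollary}[=Corollary \ref{cor:examples}]\label{cor:intro}
For every prime $p$ and every $n\geq 4$, there is a finite direct summand of mixed characteristic $(0,p)$ and dimension $n$ that is an isolated hypersurface singularity of multiplicity $n$, is factorial, and has simply connected punctured spectrum.
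\end{corollary}

In characteristic $p$ our rings have equations $z_i^q=f_i(x)$, so they lie between a regular ring $A$ and $A^{1/q}$. Such Frobenius sandwiches are classical. They appear in Artin's work on rational double points \cite{Artin}, their splitting was studied by Hara and Sawada \cite{HS}, and Shibuta \cite{Shibuta} used hypersurfaces of this form to obtain rings of finite $F$-representation type. Lemma \ref{lem:split} below combines this construction with Fedder's criterion \cite{Fedder}. The idea that highly ramified rings approximate characteristic $p$ is due to Krasner and Deligne \cite{Deligne} in dimension one, and Lemma \ref{lem:newton} is a form of the Newton--Tougeron argument used by Elkik \cite{Elkik}. What appears to be new is the characterization in Theorem \ref{thm:intro1}, and the fact that an inseparable regular cover can be carried into mixed characteristic together with its splitting.

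\begin{remark}
The strongest form of Boutot's theorem would say that $R^i\pi_*\mathcal O_Y=0$ for all $i>0$ and every resolution $\pi\colon Y\to\Spec T$ of a direct summand $T$ of a regular ring. See \cite{BKR} for related work in dimension three. That question motivated this paper, and we neither prove nor disprove it. Our results show only that a proof must handle singularities arbitrarily close to any $F$-pure complete intersection times a smooth germ.
\end{remark}

Section 2 contains the two constructions and the proof of Theorem \ref{thm:intro2}. Theorem \ref{thm:intro1} is proved in Section 3, and Corollary \ref{cor:intro} in Section 4.

\subsection{$F$-purity}
Local rings are Noetherian, and $q>1$ always denotes a power of $p$. A ring of characteristic $p$ is \emph{$F$-pure} if its Frobenius map is pure. We use two standard facts.

First, let $(A,\m)$ be a power series ring over a perfect field, and let $f_1,\dots,f_c\in\m$ be a regular sequence. By Fedder's criterion \cite{Fedder}, $A/(f_1,\dots,f_c)$ is $F$-pure if and only if
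\[
(f_1\cdots f_c)^{q-1}\notin \m^{[q]}
\]
for one, or equivalently every, $q$.

Second, a Gorenstein local ring $R$ is $F$-pure provided that $u^p\in I^{[p]}$ implies $u\in I$ for every ideal $I$ generated by a system of parameters. Indeed, purity can be tested on the injective hull of the residue field, and this is a direct limit of modules $R/I$ with $I$ of that form.

\subsection{Plus closure}
For a domain $T$, let $T^+$ be its integral closure in an algebraic closure of its fraction field. The direct summand theorem of Hochster \cite{Hochster} and Andr\'e \cite{Andre} says that a regular ring splits from every module-finite extension. It has the following well-known consequence.

\begin{lemma}\label{lem:splinter}
If $T\to S$ is pure and $S$ is a regular local ring, then $T$ is a domain and $IT^+\cap T=I$ for every ideal $I\subseteq T$.
\end{lemma}

\begin{proof}
Pure maps are injective, so $T$ is a domain. Let $T\subseteq T_1$ be module-finite. The map $S\to S\otimes_TT_1$ is finite and surjective on spectra. Since $S$ is reduced, it is injective, and hence split. Thus $T\to S\otimes_TT_1$ is pure, and so is $T\to T_1$. Finally, $T^+$ is a direct limit of such rings $T_1$.
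\end{proof}

\section{Construction of split regular covers}

\noindent\textbf{Notation.} From now on, $k$ is a perfect field of characteristic $p$ and $n\geq 1$. We put
\[
\Lambda=W(k)[[x_1,\dots,x_n]],\qquad A=\Lambda/p\Lambda=k[[x_1,\dots,x_n]],
\]
and let $K$ be the fraction field of $A$. For $g\in\m_\Lambda\setminus p\Lambda$, we put
\[
A(g)=\Lambda/(p-g^2).
\]
This is a complete regular local ring with regular system of parameters $x_1,\dots,x_n$. It has mixed characteristic, because the height one primes $(p)$ and $(p-g^2)$ of $\Lambda$ are distinct. We identify $A(g)/gA(g)$ with $A/gA$, since both equal $\Lambda/(p,g)$.

The first construction takes place in characteristic $p$.

\begin{lemma}\label{lem:split}
Let $(D,\m)$ be a reduced local ring of characteristic $p$, let $f_1,\dots,f_c\in\m$, and set
\[
T=D[z_1,\dots,z_c]/(z_1^q-f_1,\dots,z_c^q-f_c).
\]
Suppose some $D$-linear map $\psi\colon D^{1/q}\to D$ sends $(f_1\cdots f_c)^{(q-1)/q}$ to $1$. Then the $D$-algebra map $T\to D^{1/q}$ given by $z_i\mapsto f_i^{1/q}$ is a split injection of $T$-modules.
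\end{lemma}

\begin{proof}
The ring $T$ is local with maximal ideal $(\m,z_1,\dots,z_c)$. It is free over $D$ on the monomials $z^a$ with $0\leq a_i<q$. Put $w=(z_1\cdots z_c)^{q-1}$, and let $\tau\colon T\to D$ take the coefficient of $w$. For basis monomials $z^a$ and $z^b$, the value $\tau(z^az^b)$ is $1$ if $a_i+b_i=q-1$ for all $i$, and is $0$ otherwise. Hence $\Hom_D(T,D)$ is a free $T$-module with basis $\tau$.

For each $s\in D^{1/q}$ there is therefore a unique $\rho(s)\in T$ such that
\[
\tau(t\rho(s))=\psi(ts)\qquad\text{for all }t\in T.
\]
By uniqueness, $\rho$ is $T$-linear. The coefficient of the monomial $1$ in $\rho(1)$ is
\[
\tau(w\rho(1))=\psi\bigl((f_1\cdots f_c)^{(q-1)/q}\bigr)=1.
\]
So $\rho(1)$ is a unit, and $\rho(1)^{-1}\rho$ is a retraction.
\end{proof}

The second construction lifts solutions of equations from $A$ to $A(g)$. The important point is that we choose $g$ after seeing the solution.

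\begin{lemma}\label{lem:newton}
Let $X$ be an affine $\Lambda$-scheme of finite type, and let $a\in X(A)$. Suppose $X$ is smooth over $\Lambda$ at the induced point $a_K\in X(K)$. Then there is $\delta\in\Lambda\setminus p\Lambda$ with the following property. For every $h\in\m_\Lambda\setminus p\Lambda$, if $g=h\delta$, then some $a'\in X(A(g))$ agrees with $a$ modulo $g$.
\end{lemma}

\begin{proof}
Write $X=\Spec\Lambda[Y_1,\dots,Y_s]/I$. By smoothness at $a_K$, after renumbering the variables we can find $F_1,\dots,F_r\in I$ and $G\in\Lambda[Y]$ such that
\[
GI\subseteq(F_1,\dots,F_r),\qquad G(a)\neq0,\qquad
\det\Bigl(\frac{\partial F_i}{\partial Y_j}(a)\Bigr)_{1\leq i,j\leq r}\neq 0.
\]
Lift $a$ to $b\in\Lambda^s$. Let $J$ be the matrix $(\partial F_i/\partial Y_j(b))_{1\leq i,j\leq r}$, let $J^*$ be its adjugate, and put
\[
\Delta=\det J,\qquad \delta=\Delta\, G(b).
\]
Then $\delta\notin p\Lambda$, because $A$ is a domain.

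Now let $g=h\delta$, and work in $A(g)$. Write $F$ for the column vector $(F_1,\dots,F_r)$. The entries of $F(b)$ are multiples of $p=h^2\Delta^2G(b)^2$. Hence $F(b)=\Delta^2v$ for a vector $v$ with entries in the proper ideal $\mathfrak a=hG(b)A(g)$.

For $U=(U_1,\dots,U_r)$, let $b+\Delta U$ be obtained by adding $\Delta U$ to the first $r$ coordinates of $b$. Taylor expansion and the identity $JJ^*=\Delta\cdot\mathrm{id}$ give
\[
F(b+\Delta U)=\Delta^2v+\Delta JU+\Delta^2Q(U)
=\Delta J\bigl(U+J^*(v+Q(U))\bigr),
\]
where the entries of $Q$ are polynomials without terms of degree less than two. The map $U\mapsto -J^*(v+Q(U))$ preserves $\mathfrak a^{\oplus r}$ and is a contraction for the $\mathfrak a$-adic metric. Since $A(g)$ is complete, it has a fixed point $U$. Then $a'=b+\Delta U$ satisfies $F(a')=0$, and $a'\equiv b$ modulo $\Delta\mathfrak a=gA(g)$.

It remains to check the other equations of $X$. We have $G(a')\equiv G(b)$ modulo $g=h\Delta G(b)$, so $G(a')$ is a unit multiple of $G(b)$. This element divides $p$, so it is nonzero in the domain $A(g)$. From $GI\subseteq(F_1,\dots,F_r)$ we conclude that all of $I$ vanishes at $a'$.
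\end{proof}

We apply this to multiplication tables. The field extensions involved may be inseparable. The relevant schemes are smooth nevertheless, because every finite field extension is a complete intersection.

\begin{theorem}\label{thm:lift}
Let $A\subseteq T\subseteq S$ be module-finite extensions of local rings, where $S$ is regular and $T\to S$ splits. There is $\delta\in\Lambda\setminus p\Lambda$ with the following property. For every $h\in\m_\Lambda^2\setminus p\Lambda$, if $g=h\delta$, then there is an extension $T'\subseteq S'$ of finite free $A(g)$-algebras such that:
\begin{enumerate}
\item $T'/gT'\to S'/gS'$ is isomorphic to $T/gT\to S/gS$;
\item $T'$ is local, and $S'$ is regular local of mixed characteristic;
\item $T'\to S'$ splits as a map of $T'$-modules.
\end{enumerate}
If a finite free $\Lambda$-algebra $\widetilde T$ with $\widetilde T/p\widetilde T=T$ is given in advance, then $\delta$ can be chosen so that we may take $T'=\widetilde T\otimes_\Lambda A(g)$.
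\end{theorem}

\begin{proof}
The ring $S$ is Cohen--Macaulay, so it is free over $A$. Its direct summand $T$ is then free as well. Fix bases of $T$ and $S$, of sizes $r$ and $s$.

For a $\Lambda$-algebra $B$, let $Z(B)$ be the set of commutative unital $B$-algebra structures on $B^r$. Let $X(B)$ be the set of the following data: such structures on $B^r$ and on $B^s$, an algebra map $B^r\to B^s$, and a retraction that is linear over the algebra $B^r$. All the conditions are polynomial equations in finitely many structure constants. So $X$ and $Z$ are affine $\Lambda$-schemes of finite type, with a forgetful map $X\to Z$. The extension $T\to S$ and a chosen retraction give a point $a\in X(A)$. At $a_K$, the two algebras are the fraction fields $L$ of $T$ and $M$ of $S$.

We claim that $X\to Z$ is smooth at $a_K$, and that $Z\to\Spec\Lambda$ is smooth at the image of $a_K$. The proof uses the following fact.

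\smallskip
$(*)$ \emph{Let $C\to C_0$ be a surjection of Artinian local rings with residue field $\kappa$. Let $E_0$ be a finite free $C_0$-algebra such that $E=E_0\otimes_{C_0}\kappa$ is a field. Then $E_0$ lifts to a finite free $C$-algebra.}
\smallskip

To prove $(*)$, adjoin generators one at a time to write $E=\kappa[u_1,\dots,u_l]/(P_1,\dots,P_l)$, where $P_1,\dots,P_l$ is a regular sequence. Lift the generators to get a surjection $C_0[u]\to E_0$. Since $E_0$ is flat and $\m_{C_0}$ is nilpotent, the kernel is generated by lifts of the $P_i$. Lift these polynomials further to $C[u]$. The quotient by them is flat over $C$, because they form a regular sequence on the closed fibre \cite[Corollary to Theorem 22.5]{Matsumura}. It is finite over $C$ because $\m_C$ is nilpotent. This proves $(*)$.

To prove the claim, it is enough to check the infinitesimal lifting property for surjections $B\to B_0$ of Artinian local rings with residue field $K$, at the given points \cite[17.14.2]{EGA}. For $Z\to\Spec\Lambda$, apply $(*)$ to $B\to B_0$ and lift a basis.

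For $X\to Z$, suppose we are given a $B$-point $L_B$ of $Z$ and a $B_0$-point $(L_0\to M_0,\rho_0)$ of $X$ lying over its reduction. The ring $L_B$ is Artinian local with residue field $L$. A lift of an $L$-basis of $M$ generates $M_0$ over $L_0$, and a comparison of $B_0$-ranks shows that it is a basis. Applying $(*)$ to $L_B\to L_0$, we obtain a finite free $L_B$-algebra $M_B$ lifting $M_0$. Lift the given $B_0$-basis of $M_0$ to a $B$-basis of $M_B$. By freeness, $\rho_0$ lifts to an $L_B$-linear map $\rho\colon M_B\to L_B$. The element $\rho(1)$ reduces to $1$, so it is a unit, and $\rho(1)^{-1}\rho$ is a retraction lifting $\rho_0$. This proves the claim.

Now apply Lemma \ref{lem:newton} to $X$. If $\widetilde T$ is given, lift the basis of $T$ to $\widetilde T$, and apply the lemma instead to the fibre of $X\to Z$ over the resulting point of $Z(\Lambda)$. In either case we obtain $T'\to S'$ satisfying (1) and (3).

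It remains to prove (2). The rings $T'$ and $S'$ are finite over $A(g)$ and local modulo $g$, so they are local. The element $g$ lies in both $\m_{S'}^2$ and $\m_S^2$. Hence (1) shows that $S'$ has the same embedding dimension as $S$, namely $n$. Since $S'$ is finite and free over $A(g)$, it has dimension $n$ and $p\neq0$ in it. So $S'$ is regular of mixed characteristic.
\end{proof}

\begin{corollary}\label{cor:limit}
Every complete finite direct summand $T$ of characteristic $p$, of positive dimension and with perfect residue field, is a limit of finite direct summands of mixed characteristic.
\end{corollary}

\begin{proof}
By Cohen's structure theorem, $T$ is module-finite over a subring $A=k[[x_1,\dots,x_n]]$. Given $N\geq2$, apply Theorem \ref{thm:lift} with $h=x_1^N$. Then $g$ lies in the $N$-th power of the maximal ideal of both $T$ and $T'$. So $T'/gT'\cong T/gT$ gives $T'/\m_{T'}^N\cong T/\m_T^N$.
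\end{proof}

\section{The main result}

We keep the notation of Section 2. The full statement of the main theorem includes the fact that the approximating rings are deformations of $R$.

\begin{theorem}\label{thm:main}
Let $R$ be a complete local complete intersection of characteristic $p>0$, with perfect residue field and embedding codimension $c\geq 1$. The following are equivalent.
\begin{enumerate}
\item $R$ is $F$-pure.
\item $R[[z_1,\dots,z_c]]$ is a limit of finite direct summands of characteristic $p$.
\item $R[[z_1,\dots,z_c]]$ is a limit of finite direct summands of mixed characteristic.
\item For some $r\geq 0$, the ring $R[[z_1,\dots,z_r]]$ is a limit of local rings that admit a pure local map to a regular local ring.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, each approximating ring can be chosen to be a complete intersection whose quotient by a regular sequence of length $c$ is $R$.
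\end{theorem}

For the implication from (4) to (1) we need two lemmas. The first one replaces the Frobenius map when $p$ lies deep in the maximal ideal.

\begin{lemma}\label{lem:root}
Let $(T,\n)$ be a local domain of residue characteristic $p$, and let $y_1,\dots,y_d\in\n$. Put $J=(y_1^p,\dots,y_d^p)$, and suppose $p\in J$. If $u\in T$ and $u^p\in J$, then $u\in(y_1,\dots,y_d)T^+$.
\end{lemma}

\begin{proof}
Put $I=(y_1,\dots,y_d)T^+$. Every element of $T^+$ has a $p$-th root, so we can write $u^p=\sum b_i^py_i^p$ with $b_i\in T^+$. Let $v=\sum b_iy_i\in I$. Frobenius is a ring map on $T^+/pT^+$, so
\[
(u-v)^p\in pT^+.
\]
If $p=0$ in $T$, this gives $u=v$.

Otherwise write $p=\sum e_i^py_i^p$ with $e_i\in T^+$, and let $\varpi=\sum e_iy_i\in I$. The mixed terms in the expansion of $\varpi^p$ lie in $pI$. Hence $\varpi^p=p(1+e)$ for some $e\in I$. Since $T^+$ is integral over $T$, the ideal $I$ lies in its Jacobson radical, so $1+e$ is a unit. Thus $\varpi\neq0$ and $((u-v)/\varpi)^p\in T^+$. As $T^+$ is integrally closed, $u-v\in\varpi T^+\subseteq I$. Therefore $u\in I$.
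\end{proof}

\begin{lemma}\label{lem:closed}
Let $(R,\m)$ be a Gorenstein local ring of characteristic $p$. If $R$ is a limit of local rings that admit a pure local map to a regular local ring, then $R$ is $F$-pure.
\end{lemma}

\begin{proof}
Let $I\subseteq R$ be generated by a system of parameters $y_1,\dots,y_d$, and suppose $u^p\in I^{[p]}$. We must show that $u\in I$. Choose $N$ with $\m^{N-1}\subseteq I^{[p]}$, and choose $(T,\n)$ in the given class with $T/\n^N\cong R/\m^N$. Lift the classes of $u$ and the $y_i$ to $T$, keeping the same names, and put $J=(y_1^p,\dots,y_d^p)T$.

We have $\n^{N-1}\subseteq J+\n^N$, so $\n^{N-1}\subseteq J$ by Nakayama's lemma. Consequently $p\in\n^N\subseteq J$ and $u^p\in J+\n^N=J$. Lemmas \ref{lem:root} and \ref{lem:splinter} give
\[
u\in(y_1,\dots,y_d)T^+\cap T=(y_1,\dots,y_d)T.
\]
Back in $R$, this says that $u\in I+\m^N=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
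Each of (2) and (3) implies (4). If (4) holds, then $R[[z_1,\dots,z_r]]$ is $F$-pure by Lemma \ref{lem:closed}. So is its pure subring $R$, which gives (1).

Now assume (1). Write $R=A/(f_1,\dots,f_c)$, where $f_1,\dots,f_c\in\m_A^2$ is a regular sequence. Fix $N\geq 2$, choose $q\geq N$, and put
\[
T=A[z_1,\dots,z_c]/(z_1^q-f_1,\dots,z_c^q-f_c),\qquad S=A^{1/q}.
\]
The ring $S$ is regular local, and it is finite and free over $A$. Fedder's criterion says that $(f_1\cdots f_c)^{(q-1)/q}\notin\m_AS$. This element is therefore part of an $A$-basis of $S$. By Lemma \ref{lem:split}, $T\to S$ is a split injection, so $T$ is a finite direct summand.

Each $z_i^q$ lies in the $N$-th power of the maximal ideal. Hence $T$ and $R[[z_1,\dots,z_c]]$ are isomorphic modulo the $N$-th powers of their maximal ideals. Also, $T$ is a complete intersection of dimension $n$ with $T/(z_1,\dots,z_c)=R$. Since $\dim R=n-c$, the $z_i$ form a regular sequence. This proves (2).

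For (3), lift each $f_i$ to $\tilde f_i\in\m_\Lambda$, and put
\[
\widetilde T=\Lambda[z_1,\dots,z_c]/(z_1^q-\tilde f_1,\dots,z_c^q-\tilde f_c).
\]
Apply Theorem \ref{thm:lift} with this $\widetilde T$ and with $h=\tilde f_1x_1^N$. We find that
\[
T'=\widetilde T/(p-g^2)=A(g)[z_1,\dots,z_c]/(z_1^q-\tilde f_1,\dots,z_c^q-\tilde f_c)
\]
is a finite direct summand of mixed characteristic. It is a complete intersection of dimension $n$. Since $x_1^N$ divides $g$, we have $T'/\m_{T'}^N\cong T/\m_T^N$. Since $\tilde f_1$ divides $g$, we also have
\[
T'/(z_1,\dots,z_c)=\Lambda/(\tilde f_1,\dots,\tilde f_c,\,p-g^2)=\Lambda/(\tilde f_1,\dots,\tilde f_c,\,p)=R.
\]
As before, the $z_i$ form a regular sequence. This proves (3) and the last assertion.
\end{proof}

\begin{remark}
The construction extends beyond complete intersections. Let $D$ be a complete finite direct summand of characteristic $p$ with perfect residue field, and let $D\to S$ be a split regular cover. Suppose $f_1,\dots,f_c$, with $c\geq 1$, satisfy the hypothesis of Lemma \ref{lem:split} for arbitrarily large $q$. For these $q$, the composite $T\to D^{1/q}\to S^{1/q}$ splits, so $T$ is a finite direct summand. By Corollary \ref{cor:limit}, the ring $(D/(f_1,\dots,f_c))[[z_1,\dots,z_c]]$ is a limit of finite direct summands of mixed characteristic.
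\end{remark}

\section{Applications}

For hypersurfaces, the approximating rings can be made to have isolated singularities and a prescribed tangent cone.

\begin{theorem}\label{thm:isolated}
Let $k$ be algebraically closed. Let $f_0\in k[x_1,\dots,x_n]$ be a form of degree $d\geq2$ such that $A/(f_0)$ is $F$-pure, and let $q>d$. Then there is a complete hypersurface $(T',\n)$ of mixed characteristic, dimension $n$ and residue field $k$ such that:
\begin{enumerate}
\item $T'$ splits from a module-finite regular local extension of rank $q^{n-1}$;
\item $\gr_\n T'\cong k[x_1,\dots,x_n,z]/(f_0)$;
\item $T'_P$ is regular for every prime $P\neq\n$;
\item the punctured spectrum of $T'$ is simply connected if $n\geq3$, and $T'$ is factorial if $n\geq4$.
\end{enumerate}
\end{theorem}

Part (4) uses two theorems of Grothendieck about a local complete intersection $T'$. If $\dim T'\geq3$, then every finite \'etale cover of the punctured spectrum extends to a finite \'etale cover of $\Spec T'$ \cite[X.3.4]{SGA2}. If $T'_P$ is factorial for all primes $P$ of height at most three, then $T'$ is factorial \cite[XI.3.14]{SGA2}.

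\begin{proof}[Proof of Theorem \ref{thm:isolated}]
Put
\[
f=f_0+x_1^{q+1}+\dots+x_n^{q+1}.
\]
Since $f\equiv f_0$ modulo $\m_A^{[q]}$, Fedder's criterion gives $f^{q-1}\notin\m_A^{[q]}$. The form of highest degree in the polynomial $\partial f/\partial x_i$ is $x_i^q$. So the partial derivatives have finitely many common zeros in $k^n$, and they generate an $\m_A$-primary ideal of $A$.

Let $\tilde f\in\Lambda$ be obtained by taking Teichm\"uller lifts of the coefficients of $f$. Put
\[
\widetilde T=\Lambda[z]/(z^q-\tilde f),\qquad T=\widetilde T/p\widetilde T.
\]
By Lemma \ref{lem:split}, $T\to A^{1/q}$ is a split injection. Apply Theorem \ref{thm:lift} with $h=\tilde f$, and let $T'=\widetilde T/(p-g^2)$. The ranks of $T'$ and $S'$ over $A(g)$ are $q$ and $q^n$, which proves (1).

We have $T'=A(g)[[z]]/(z^q-\tilde f)$. The associated graded ring of $A(g)[[z]]$ is $k[x_1,\dots,x_n,z]$. Since $d<q$, the initial form of $z^q-\tilde f$ is $-f_0$. This proves (2).

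For (3), let $P\neq\n$. Suppose first that $p\notin P$. Since $\tilde f$ divides $g^2=p$ in $T'$, we have $z\notin P$. Thus $qz^{q-1}\notin P$, and $T'$ is \'etale over the regular ring $A(g)$ at $P$. So $T'_P$ is regular.

Suppose now that $p\in P$, and let $Q$ be the preimage of $P$ in $\widetilde T$. Then $Q$ contains $p$ and $g$. It is not the maximal ideal, so its image in $T$ misses some $\partial f/\partial x_i$. Applying the derivation $\partial/\partial x_i$ of $A[z]$, we see that $z^q-f$ is not in the square of the maximal ideal of the corresponding localization of $A[z]$. Hence $\widetilde T_Q/p\widetilde T_Q$ is regular. Since $p$ is a nonzerodivisor on $\widetilde T$, it follows that $\widetilde T_Q$ is regular and $p\notin Q^2\widetilde T_Q$. On the other hand $g^2\in Q^2$. So $p-g^2$ is part of a regular system of parameters of $\widetilde T_Q$, and $T'_P=\widetilde T_Q/(p-g^2)$ is regular.

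Finally, $T'$ is complete with algebraically closed residue field, so $\Spec T'$ is simply connected. Part (4) now follows from (3) and Grothendieck's theorems.
\end{proof}

\begin{corollary}\label{cor:examples}
For every prime $p$ and every $n\geq 4$, there is a finite direct summand of mixed characteristic $(0,p)$ and dimension $n$ that is an isolated hypersurface singularity of multiplicity $n$, is factorial, and has simply connected punctured spectrum.
\end{corollary}

\begin{proof}
The form $f_0=x_1\cdots x_n$ satisfies Fedder's criterion. Apply Theorem \ref{thm:isolated} to it. By part (2), the multiplicity of $T'$ is $n$.
\end{proof}

The tangent cones of these singularities have moduli, even when the dimension and the degree of the regular cover are fixed.

\begin{corollary}\label{cor:elliptic}
Fix $q>3$. There are infinitely many isolated hypersurface singularities of mixed characteristic, of dimension three and with residue field $\overline{\mathbb F}_p$, that split from a module-finite regular extension of rank $q^2$ and have pairwise nonisomorphic tangent cones.
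\end{corollary}

\begin{proof}
Let $f_0$ be a cubic equation of an ordinary elliptic curve $E$ over $\overline{\mathbb F}_p$. The coefficient of $(x_1x_2x_3)^{p-1}$ in $f_0^{p-1}$ is the Hasse invariant, which is nonzero. So Theorem \ref{thm:isolated} applies.

The projectivized tangent cone of the resulting ring is the projective cone over $E$. Blowing up its unique singular point recovers the scheme $E$ as the exceptional divisor. The tangent cone therefore determines $j(E)$ up to an automorphism of $\overline{\mathbb F}_p$. The orbits of these automorphisms are finite, and all but finitely many $j$-invariants are ordinary. Hence infinitely many tangent cones occur.
\end{proof}

\begin{remark}
The regular rings of mixed characteristic constructed here are all ramified, since $p=g^2$ in them. We do not know whether examples as in Corollary \ref{cor:examples} can split from an unramified regular ring.
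\end{remark}

\end{document}
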